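\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\De}{\mathcal{D}_{\mathrm{ell}}}
\newcommand{\Hp}{H^{\mathrm{perm}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Permutation entropy in every dimension:\\ convergence for algebraic maps, generic failure for smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

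\begin{document}
\maketitle

\begin{abstract}
The theorem of Bandt, Keller and Pompe identifies the permutation entropy of a piecewise monotone interval map with its Kolmogorov--Sinai entropy. We prove a counterpart in every dimension. Consider a semialgebraic map and an invariant measure for which the logarithm of the distance to the singular and critical points is integrable. Then for \emph{every} semialgebraic observable, the normalized permutation entropy $\Hp_n/n$ converges to the Kolmogorov--Sinai entropy of the observed process. No hyperbolicity, ergodicity or genericity is assumed. The result covers the coordinate time series of the H\'enon map, for all compactly supported invariant measures, and all Lebesgue measure-preserving semialgebraic maps of bounded domains. We also prove the topological version.

Smoothness cannot replace algebraicity. For a $C^\infty$-generic area-preserving diffeomorphism of the torus with an elliptic periodic point, observed through its coordinates, we show that
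\[
\liminf_{n\to\infty}\frac{\Hp_n}{n}=h_{KS}<\infty,\qquad \limsup_{n\to\infty}\frac{\Hp_n}{n}=\infty .
\]
\end{abstract}

\section{Introduction}

The method of Bandt and Pompe \cite{BP02} studies a time series through the relative order of its values. Let $T$ be a map preserving a probability measure $\mu$, and let $\phi$ be an observable with values in $\R^b$. The \emph{ordinal pattern} of length $n$ at $x$ is the array
\[
\pi_n(x)=\Big(\sgn\big(\phi(T^ix)-\phi(T^jx)\big)\Big)_{0\le i,j<n},
\]
where signs are taken coordinatewise. If $b=1$ and there are no ties, this is just a permutation. The order-$n$ permutation entropy $\Hp_n$ is the Shannon entropy of $\pi_n$ under $\mu$. We write $h_\mu(T,\phi)$ for the Kolmogorov--Sinai entropy of the stationary process $(\phi\circ T^i)_{i\ge0}$. It equals $h_{KS}(T)$ whenever the sequence $(\phi(T^ix))_{i\ge 0}$ determines $x$.

The theoretical basis of the method is the theorem of Bandt, Keller and Pompe \cite{BKP02}: for piecewise monotone interval maps and $\phi=\id$, the ratio $\Hp_n/n$ tends to $h_{KS}$, and the number of patterns grows at the rate of the topological entropy. Gutjahr and Keller \cite{GK19} extended the first statement to countably many monotone pieces forming a partition of finite entropy. Beyond piecewise monotonicity both statements can fail. Misiurewicz \cite{Mis03} showed this for the topological one, and Maga and Szepessy \cite{MS26} recently proved that $\Hp_n/n$ has no limit for the generic continuous Lebesgue measure-preserving interval map.

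The systems to which the method is applied are rarely one-dimensional. In higher dimension, Kolmogorov--Sinai entropy is known to be a lower bound for permutation entropy \cite{KS10,KMS15}, and equality is known for modified definitions in which a second limit is taken \cite{AKK05,KS10}. Under which assumptions equality holds for the original definition is posed as a problem in \cite[Section~4]{KMS15}; see also \cite{GK20}. We know of no earlier answer even for the first coordinate of the H\'enon map.

Our main result gives an answer for algebraically defined systems. A set is \emph{semialgebraic} if it is a finite Boolean combination of sets given by polynomial inequalities, and a map is semialgebraic if its graph is. In one variable such maps are piecewise monotone, so they are a natural class in which to look for an extension of \cite{BKP02}. By a \emph{semialgebraic system} we mean a bounded open semialgebraic set $U\subset\R^d$ together with a semialgebraic $C^\infty$ map $T:U\to\R^d$ such that $\det DT\neq0$ on $U$. Discontinuities and critical points are accommodated by leaving them out of $U$. Let $X$ be the set of points whose forward orbit stays in $U$.

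\begin{theorem}\label{thm:main}
Let $(U,T)$ be a semialgebraic system, and let $\mu$ be an invariant Borel probability measure on $X$ with
\begin{equation}\label{eq:int}
\int\big|\log\dist(x,\partial U)\big|\,d\mu(x)<\infty .
\end{equation}
Then for every semialgebraic observable $\phi:U\to\R^b$, continuous or not,
\[
\lim_{n\to\infty}\frac{\Hp_n}{n}=h_\mu(T,\phi)<\infty .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The same conclusion holds for every semialgebraic observable in each of the following cases.
\begin{enumerate}
\item[(a)] $T:\R^d\to\R^d$ is polynomial, and $\mu$ is a compactly supported invariant measure with $\log|\det DT|\in L^1(\mu)$.
\item[(b)] $T$ is any semialgebraic self-map of a bounded semialgebraic subset of $\R^d$, and $\mu$ is an invariant measure with a density in $L^p$ for some $p>1$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:top}
Let $(U,T)$ be a semialgebraic system, $\phi$ a semialgebraic observable, and $Z\subset U$ a compact set with $T(Z)\subset Z$. Then
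\[
\limsup_{n\to\infty}\frac1n\log\#\pi_n(Z)\le h_{\mathrm{top}}(T|_Z).
\]
If $\phi|_Z$ is continuous and $x\mapsto(\phi(T^ix))_{i\ge0}$ is injective on $Z$, then the limit exists and equals $h_{\mathrm{top}}(T|_Z)$.
\end{theorem}

\begin{remark}
For the H\'enon map $(x,y)\mapsto(1-\alpha x^2+y,\beta x)$ with $\beta\ne0$, two consecutive values of $\phi=x$ determine the state. So both statements of \cite{BKP02} hold for this time series, for all such parameters, all compact invariant sets and all invariant measures on them. Part (a) of the corollary also applies to explicit Runge--Kutta discretizations of the Lorenz and R\"ossler equations, on a bounded region and with small step size. Part (b) applies to billiards in tables bounded by finitely many algebraic arcs.
\end{remark}

\begin{remark}
Critical points cannot be allowed in Theorem \ref{thm:top}. Take $T(x,y)=(x^3,4y^3-3x^2y)$, $Z=\{|y|\le x\le\frac12\}$ and $\phi=y$. All orbits tend uniformly to $0$, so $h_{\mathrm{top}}(T|_Z)=0$. The slope $t=y/x$ evolves by $t\mapsto4t^3-3t$, which has orbits with $|t_i|\ge\frac12$ and arbitrary signs. Along these $\sgn(y_i-y_{i+1})=\sgn t_i$, so $\#\pi_n(Z)\ge2^{n-1}$.
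\end{remark}

Our last result shows that the algebraic hypothesis cannot be relaxed to smoothness: the generic nonconvergence found in \cite{MS26} for continuous maps also occurs in $C^\infty$ Hamiltonian dynamics. Let $\cD$ be the Baire space of $C^\infty$ diffeomorphisms of $\T^2=\R^2/\mathbb Z^2$ preserving $dx\wedge dy$. Let $\De$ be the open subset of maps having an elliptic periodic point. We use Lebesgue measure $\lambda$ and the observable $(x,y)\in[0,1)^2$.

\begin{theorem}\label{thm:smooth}
Let $(a_n)$ be a positive sequence with $a_n=o(n\log n)$. For a generic $T\in\De$,
\[
\liminf_{n\to\infty}\frac{\Hp_n(T)}{n}=h_{KS}(T)<\infty,\qquad \limsup_{n\to\infty}\frac{\Hp_n(T)}{a_n}=\infty .
\]
\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{thm:main} holds for real-analytic maps, such as the standard map, or whether \eqref{eq:int} can be dropped.
\end{remark}

The idea of the proof of Theorem \ref{thm:main} is the following. Bounds on sign patterns of polynomials, going back to Warren \cite{War68}, give $\Hp_n=O(n)$, but with a constant determined by the degree of $T$ rather than by its entropy. Yomdin's theory \cite{Yom87,Gro87}, used as in \cite{Buz97}, locates an orbit with exponentially small error at a cost close to the entropy. The difficulty lies in what remains. Two observed values may be far closer than that error, and the hypersurfaces $\{\phi\circ T^i=\phi\circ T^j\}$ may have exponentially many intersections inside one tiny ball. Instead of excluding such near-ties, we show in Section \ref{sec:count} that they create only subexponentially many patterns. We group the pairs $(i,j)$ into a hierarchy of blocks and describe a point by a chain of nearest algebraic objects of decreasing dimension. Each object has the low degree of a small block, but is specified only once for a much larger block.

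\section{Preliminaries}

\subsection{Shannon entropy and ordinal patterns}

For a partition $\cP$ we write $\cP^n=\bigvee_{i<n}T^{-i}\cP$, and $\cP^n(x)$ for the atom containing $x$. Note that $\Hp_n$ and $\#\pi_n(Z)$ are nondecreasing in $n$. The first inequality below is essentially known \cite{BKP02,KS10}.

\begin{lemma}\label{lem:entropy}
Let $T$ preserve $\mu$ and let $\phi$ be measurable. Then $\liminf_n\Hp_n/n\ge h_\mu(T,\phi)$. If $\cP$ is a countable partition of finite entropy, then
\[
\Hp_n\le n\,h_\mu(T,\phi)+H(\pi_n\mid\cP^{n+1})+o(n).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be a partition of $\R^b$ obtained by cutting each axis into $s$ intervals. The $\mathcal Q$-itinerary of $(\phi(T^ix))_{i<n}$ is determined by $\pi_n(x)$ and the number of values in each interval of each axis. These numbers can be chosen in at most $(n+1)^{sb}$ ways. Hence $H((\phi^{-1}\mathcal Q)^n)\le\Hp_n+sb\log(n+1)$, and refining $\mathcal Q$ gives the first claim.

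For the second, pass to the natural extension, and let $\mathcal Y$ be generated by $\phi\circ T^i$, $i\in\mathbb Z$. By the Abramov--Rokhlin formula \cite{AR62}, the factor generated by $\cP$ and $\mathcal Y$ has entropy $h_\mu(T,\phi)+\lim_nH(\cP^n\mid\mathcal Y)/n$. This is at least $\lim_nH(\cP^n)/n$. As $\pi_n$ is $\mathcal Y$-measurable,
\[
\Hp_n-H(\pi_n\mid\cP^{n+1})=H(\cP^{n+1})-H(\cP^{n+1}\mid\pi_n)\le H(\cP^{n+1})-H(\cP^{n+1}\mid\mathcal Y),
\]
and the right side is at most $n\,h_\mu(T,\phi)+o(n)$.
\end{proof}

\subsection{Semialgebraic sets and their complexity}

A \emph{labeling} of $\R^N$ is a map from $\R^N$ to a finite set. It has \emph{complexity at most} $\Delta\ge2$ if its value is determined by the signs of at most $\Delta$ real polynomials of degree at most $\Delta$. The coefficients are unrestricted. The complexity of a set is that of its indicator, and the complexity of a map between Euclidean spaces is that of its graph. A tuple of $s$ labelings of complexity at most $\Delta$ has complexity at most $s\Delta$.

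We use the basic theory of semialgebraic sets \cite{BCR98}, including the inequality $\dim(\overline Y\setminus Y)<\dim Y$, and three quantitative facts \cite[Chapters 5, 11 and 14]{BPR06}.

\begin{enumerate}
\item[(S1)] A set defined by a fixed first-order formula from sets of complexity at most $\Delta$ has complexity at most $\Delta^C$, where $C$ depends only on the formula.
\item[(S2)] Given a labeling of $\R^N$ of complexity at most $\Delta$ and an ordering of the coordinates, there is a cylindrical cell decomposition with the labeling constant on each cell. It has at most $\Delta^C$ cells, each of complexity at most $\Delta^C$, where $C=C(N)$. In particular the labeling takes at most $\Delta^C$ values.
\item[(S3)] If $Q$ is a polynomial of degree at most $D$ on $\R^N\times\R^k$, $k\ge1$, then $\{x:\exists u\ Q(x,u)=0\}$ has complexity at most $e^{Ck}$, where $C=C(N,D)$. This is quantifier elimination for one block of variables \cite[Theorem 14.16]{BPR06}.
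\end{enumerate}

Until the end of Section \ref{sec:proof}, we fix a semialgebraic system $(U,T)$ and a semialgebraic observable $\phi$.

\begin{lemma}\label{lem:iterates}
There is $C_0$ such that $T^i$ and $\phi\circ T^i$, on their natural domains, have complexity at most $e^{C_0(i+1)}$, and $\#\pi_n(X)\le e^{C_0n}$.
\end{lemma}

\begin{proof}
Like every semialgebraic set, the graph of $T$ is the projection of a zero set $\{Q(x,y,u)=0\}$. The graph of $T^i$ is then a projection of $\{\sum_{j=1}^iQ(x_{j-1},x_j,u_j)^2=0\}$, and (S3) applies with $k=O(i)$. The other claims follow from (S1) and (S2).
\end{proof}

\subsection{Two auxiliary lemmas}

Put $\omega(x)=\max\{1,-\log\dist(x,\partial U)\}$ and $S_p(x)=\sum_{i<p}\omega(T^ix)$.

\begin{lemma}\label{lem:distortion}
There are constants $1\le q_1\le q_2\le\cdots$ with the following property. If $x\in X$ and $S\ge S_p(x)$, then $T^p$ is defined on the ball $B(x,e^{-q_1S})$, and there
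\[
\|(DT^p)^{-1}\|\le e^{q_1S},\qquad \|D^sT^p\|\le e^{q_sS}\quad(s\ge1).
\]
\end{lemma}

\begin{proof}
On $B(x,e^{-2\omega(x)})\subset U$ we have $\omega\le2\omega(x)$. By the {\L}ojasiewicz inequality, a continuous semialgebraic function on $U$ is bounded by a power of $e^{\omega}$. So there are constants $b_s\ge0$ with $\|D^sT\|\le e^{b_s\omega(x)}$ and $\|(DT)^{-1}\|\le e^{b_1\omega(x)}$ on this ball. Take $q_1=b_1+2$. If $|y-x|<e^{-q_1S}$, induction on $i<p$ gives
\[
|T^iy-T^ix|\le e^{b_1S_i(x)}|y-x|<e^{-2\omega(T^ix)} .
\]
The first-order bounds now follow from the chain rule. For the others, the quantity $M(f)=\max\{1,\max_{j\le s}\|D^jf\|^{1/j}\}$ satisfies $M(g\circ f)\le C(s)M(g)M(f)$ by Fa\`a di Bruno's formula, and $p\le S$.
\end{proof}

The second lemma is Yomdin's reparametrization theorem \cite{Yom87,Gro87}, in the form we need. We recall how it follows from the Yomdin--Gromov algebraic lemma \cite{Gro87,BN21}: a semialgebraic subset of $[0,1]^N$ of dimension at most $d$ and complexity at most $\Delta$ is the union of the images of at most $C(N,\Delta,r)$ maps $(0,1)^d\to[0,1]^N$ of $C^r$ norm at most $1$.

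\begin{lemma}\label{lem:yomdin}
For each $r\ge1$ there is $C_r\ge1$, depending only on $r$ and $d$, with the following property. Let $g_1,\dots,g_k:B(0,2)\to\R^d$ satisfy $\|D^sg_j\|\le M_j$ for $1\le s\le r$, where $M_j\ge1$. Put $G_0=\id$ and $G_j=g_j\circ G_{j-1}$. Then for $0<\eta<1$ the set
\[
V_k=\{\xi\in\R^d:|G_j\xi|\le1\text{ for }0\le j\le k\}
\]
can be covered by at most $C_r^{k+1}\eta^{-d}\prod_jM_j^{d/r}$ sets $E$ such that $\diam G_j(E)\le\eta$ for all $j\le k$.
\end{lemma}

\begin{proof}
Let $Q=(0,1)^d$, and write $\|\sigma\|=\max_{1\le s\le r}\sup_Q\|D^s\sigma\|$. Constants $C$ depend only on $r$ and $d$. We show by induction that $V_j$ is covered by the images of at most $C^{j+1}\prod_{i\le j}M_i^{d/r}$ maps $\psi:Q\to\R^d$ such that $G_i\psi(Q)\subset B(0,2)$ and $\|G_i\psi\|\le1$ for $i\le j$. Cutting $Q$ into cubes of diameter at most $\eta$ then finishes the proof.

For $j=0$ use affine maps. Let $\psi$ be one of the maps for $j-1$, and put $\sigma=G_j\psi$, so that $\|\sigma\|\le CM_j$. After covering $Q$ by $CM_j^{d/r}$ subcubes and rescaling each, we may assume $\|D^r\sigma\|\le1$. Then $\sigma$ is within $C$, in the $C^r$ norm, of its Taylor polynomial $P$ of degree $r-1$. Apply the algebraic lemma to the graph of $P$ over $\{t\in Q:|P(t)|\le C+1\}$. It gives boundedly many maps $\tau:Q\to Q$ covering $\{|\sigma|\le1\}$, with $\|\tau\|$ and $\|P\tau\|$ bounded. Thus $\|G_i\psi\tau\|\le C$ for all $i\le j$. A further subdivision into boundedly many cubes makes these norms smaller than $1/\sqrt d$. Finally, discard the maps whose images miss $V_j$.
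\end{proof}

\section{Counting sign patterns}\label{sec:count}

In the next two subsections $m\ge1$ is fixed, and $C$ denotes constants depending only on $m$.

\subsection{Sheets}

A \emph{sheet} of dimension $j$ in $\R^m$ is, up to a permutation of the coordinates, the graph of a semialgebraic, locally $m$-Lipschitz map from an open subset of $\R^j$ to $\R^{m-j}$. The sheets of dimension $0$ are single points, and $\R^m$ is a sheet. The following is a weak but effective form of the Lipschitz decompositions of Kurdyka \cite{Kur92}.

\begin{lemma}\label{lem:sheets}
A set $\Sigma\subset\R^m$ of dimension at most $k$ and complexity at most $\Delta$ is a union of at most $\Delta^C$ sheets of dimension at most $k$ and complexity at most $\Delta^C$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ follows from (S2). For a coordinate $k$-plane $P$, let $\Sigma_P$ consist of those $y\in\Sigma$ near which $\Sigma$ is contained in the graph of an $m$-Lipschitz map on a subset of $P$. This is a first-order condition on pairs of nearby points of $\Sigma$, so $\Sigma_P$ has complexity at most $\Delta^C$.

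Outside a set of dimension less than $k$, the set $\Sigma$ is locally a $k$-dimensional $C^1$ manifold. By Cramer's rule applied to a largest minor, each $k$-plane is a graph of slope at most $\sqrt{k(m-k)}<m$ over some $P$. So the sets $\Sigma_P$ cover $\Sigma$ up to a set of dimension less than $k$.

Apply (S2) to $\Sigma_P$, with the coordinates of $P$ first. The projection to $P$ is locally injective on $\Sigma_P$, so each cell in $\Sigma_P$ is the graph of a continuous map over a cell of $P$. The $k$-dimensional cells are therefore sheets. The part of $\Sigma$ not covered by these, as $P$ varies, has dimension less than $k$ and complexity at most $\Delta^C$, and the induction hypothesis applies to it.
\end{proof}

Call $Y\subset\R^m$ a \emph{distorted sheet} if it is the image of a sheet under a semialgebraic homeomorphism of $\R^m$ which is $2$-Lipschitz together with its inverse. For a semialgebraic labeling $f$, put $Y^a=Y\cap f^{-1}(a)$, and let $\Sigma(Y,f)$ be the closure of
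\[
\{0\}\cup\bigcup_a\big(\overline{Y^a}\setminus Y^a\big).
\]
The origin is included only to make this set nonempty. Set $L=4(m+1)$.

\begin{lemma}\label{lem:constant}
Let $Y$ be a distorted sheet and $y,y'\in Y$. If $\dist(y,\Sigma(Y,f))>L|y-y'|$, then $f(y)=f(y')$.
\end{lemma}

\begin{proof}
Join the two corresponding points of the base of the sheet by a segment, and lift it to $Y$ for as long as it stays in the base. We get a path in $Y$ of length at most $L|y-y'|$ starting at $y$. It either reaches $y'$ or converges to a point of $\overline Y\setminus Y$. The latter is impossible, since $\overline Y\setminus Y\subset\Sigma(Y,f)$. The path avoids $\Sigma(Y,f)$, so each of the finitely many sets $Y^a$ meets it in a relatively closed set. By connectedness $f$ is constant on it.
\end{proof}

\subsection{Labelings along a tree}

The next proposition is the core of the paper. Its point is that the large complexity $\Delta_{k-1}$ of the maps does not appear in the $k$th factor of the bound, and that the exponent there is $n_{k-1}$ rather than $n_k$.

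\begin{proposition}\label{prop:tree}
Let $\theta=1/(72L)$ and $\Delta_0\ge\dots\ge\Delta_m\ge2$. Consider a finite rooted tree with levels $0,\dots,m$, with $n_k$ nodes on level $k$ and all leaves on level $m$. Suppose that for $1\le k\le m$:
\begin{enumerate}
\item[(i)] each node on level $k-1$ has at most $\Delta_k$ children;
\item[(ii)] each node $v$ on level $k$ carries a map $\Phi_v:\R^m\to\R^m$ of complexity at most $\Delta_{k-1}$, with $\Lip(\Phi_v-\id)\le\theta$;
\item[(iii)] each leaf $v$ carries a labeling $f_v$ of $\R^m$ of complexity at most $\Delta_m$.
\end{enumerate}
For $x\in\R^m$ put $x_{\mathrm{root}}=x$, and $x_v=\Phi_v(x_u)$ when $v$ is a child of $u$. Then, as $x$ varies, the tuple $(f_v(x_v))_{v\ \mathrm{leaf}}$ takes at most $\prod_{k=1}^m\Delta_k^{Cn_{k-1}}$ values.
\end{proposition}

\begin{proof}
Each $\Phi_v$ is a homeomorphism which is $2$-Lipschitz together with its inverse. Fix a finite $\theta$-dense subset $\mathcal E$ of the unit sphere. Given $x$, we pass through the tree twice and record some choices. In each pass, a node on level $k-1$ will have at most $\Delta_k^C$ options, given the earlier records. It suffices to show that the records determine the tuple. The constant $C$ increases from level to level, which is harmless as there are only $m$ levels.

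\medskip\noindent\emph{From the leaves to the root.}
To each node $v$ on level $k$ we attach a distorted sheet $Y_v$ of dimension at most $k$ and a labeling $f_v$ of $\R^m$. Both will have complexity at most $\Delta_k^C$, and both will depend on $x$ only through the records. We also attach a point $y_v\in Y_v$, which is not recorded, and put $\rho_v=|x_v-y_v|$. For a leaf, take $Y_v=\R^m$ and $y_v=x_v$.

Let $u$ be on level $k-1$, and suppose that its children $v$ have been treated. Each $\Sigma_v=\Sigma(Y_v,f_v)$ is closed and nonempty, has dimension at most $k-1$, and has complexity at most $\Delta_k^C$ by (S1) and (S2). Decompose it into sheets by Lemma \ref{lem:sheets}, in a way depending only on $\Sigma_v$. Let $y_u$ be a point of $\bigcup_v\Phi_v^{-1}(\Sigma_v)$ nearest to $x_u$. Then
\begin{equation}\label{eq:far}
\dist(x_v,\Sigma_v)\ge\rho_u/2\qquad\text{for every child $v$ of $u$.}
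\end{equation}
\emph{Record} a child $v$ and a sheet $W$ of $\Sigma_v$ with $\Phi_v(y_u)\in W$. There are at most $\Delta_k^C$ options. Put $Y_u=\Phi_v^{-1}(W)$. It has dimension at most $k-1$ and complexity at most $\Delta_{k-1}^C$.

It remains to define $f_u$. For each child $v$, let $\hat f_v(p)=f_v(p)$ if $p\in Y_v$. For $p\notin Y_v$, let $\hat f_v(p)$ be the first label $a$, in a fixed order, that minimizes $\dist(p,Y_v^a)$. In both cases
\begin{equation}\label{eq:nearest}
\dist(p,Y_v^a)=\dist(p,Y_v)\qquad\text{for }a=\hat f_v(p).
\end{equation}
The labeling $\hat f_v$ is determined by membership in the sets $Y_v^a$ and by pairwise comparisons of the distances to them. So it has complexity at most $\Delta_k^C$. For $z\in\R^m$ and $e\in\mathcal E$, define a set of tuples, indexed by the children of $u$:
\[
R_u(z,e)=\Big\{\big(\hat f_v(\Phi_v(z)+se)\big)_v:\ s\in\R\Big\}.
\]
For fixed $z$ and $e$, each $\hat f_v$ is being evaluated along a straight line. The tuple is therefore determined by the signs of at most $\Delta_k^C$ polynomials in $s$ of degree at most $\Delta_k^C$, whatever the complexity of the maps $\Phi_v$. Hence
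\begin{equation}\label{eq:few}
\#R_u(z,e)\le\Delta_k^C .
\end{equation}
Set $f_u(z)=(R_u(z,e))_{e\in\mathcal E}$. For fixed $e$, the tuple, as a function of $(z,s)$, is a labeling of $\R^{m+1}$ of complexity at most $\Delta_{k-1}^C$. In a cylindrical decomposition for it with $s$ as last coordinate, $R_u(z,e)$ depends only on the cell of $\R^m$ containing $z$. So $f_u$ has complexity at most $\Delta_{k-1}^C$, as required.

\medskip\noindent\emph{From the root to the leaves.}
Call a label \emph{admissible} for $v$ if it equals $f_v(z)$ for some $z\in Y_v$ with $|z-x_v|\le3\rho_v$. We make further records that determine an admissible label for every node. At a leaf $\rho_v=0$, so that label is $f_v(x_v)$, and the proof will be complete.

At the root, $Y_{\mathrm{root}}$ has dimension $0$. It is the single point $y_{\mathrm{root}}$, whose label is admissible and is already determined.

Suppose that an admissible label $f_u(z)$ has been determined for a node $u$ on level $k-1$, where $s:=|x_u-z|\le3\rho_u$. \emph{Record} some $e\in\mathcal E$ with $|x_u-z-se|\le\theta s$. For each child $v$ put $p_v=\Phi_v(z)+se$. With $\kappa=6\theta=1/(12L)$, condition (ii) gives
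\[
|p_v-x_v|\le|(\Phi_v-\id)(z)-(\Phi_v-\id)(x_u)|+|z+se-x_u|\le2\theta s\le\kappa\rho_u .
\]
The tuple $(\hat f_v(p_v))_v$ belongs to $R_u(z,e)$. Although $z$ is unknown, this set can be read off from the known label $f_u(z)$. \emph{Record} which of its elements the tuple is. By \eqref{eq:few} there are at most $\Delta_k^C$ options.

We check that $a=\hat f_v(p_v)$ is admissible for $v$. By \eqref{eq:nearest},
\[
\dist(x_v,Y_v^a)\le\kappa\rho_u+\dist(p_v,Y_v)\le\rho_v+2\kappa\rho_u .
\]
There are three cases.
\begin{itemize}
\item If $\rho_v>\kappa\rho_u$, this distance is less than $3\rho_v$, so $a$ is admissible.
\item If $\rho_v\le\kappa\rho_u$ and $\rho_u>0$, there is $y'\in Y_v^a$ with $|y'-x_v|\le4\kappa\rho_u$. Then $|y'-y_v|\le5\kappa\rho_u$. By \eqref{eq:far}, $\dist(y_v,\Sigma_v)\ge(\frac12-\kappa)\rho_u>5L\kappa\rho_u$. Lemma \ref{lem:constant} gives $f_v(y_v)=a$, so $a$ is admissible.
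\item If $\rho_v=\rho_u=0$, then $p_v=x_v=y_v\in Y_v$, and again $a=f_v(y_v)$. \qedhere
\end{itemize}
\end{proof}

\subsection{Patterns in an exponentially small ball}

We now compare two orbit segments whose starting points vary independently.

\begin{proposition}\label{prop:local}
Let $A\ge1$ and $\gamma>0$. For all sufficiently large $\ell$ the following holds. If $c,c'\in X$ satisfy $S_\ell(c),S_\ell(c')\le A\ell$, then the array
\[
\Big(\sgn\big(\phi(T^ix)-\phi(T^jx')\big)\Big)_{0\le i,j<\ell}
\]
takes at most $e^{\gamma\ell}$ values on the set where $|x-c|,|x'-c'|\le e^{-6q_2A\ell}$.
\end{proposition}

\begin{proof}
Put $m=2d$ and $\Gamma=e^{q_2A\ell}$. Fix an integer $N\ge2$, and define $N_0=1$ and $N_k=NN_{k-1}^2$. Split $\{0,\dots,\ell-1\}$ into $N_1$ intervals whose lengths differ by at most one, split each of these into $N_2/N_1$ intervals in the same way, and so on. For large $\ell$, the intervals of level $k\le m$ are nonempty and have length at most $2\ell/N_k$. The nodes of our tree on level $k$ are the products of two such intervals, and the tree structure is given by inclusion. Thus $n_k=N_k^2$.

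For $\iota=(i,j)$ write $F_\iota=T^i\times T^j$. Let $\iota_v$ be the lower left corner of the rectangle $v$, and put
\[
c_v=F_{\iota_v}(c,c'),\qquad D_v=DF_{\iota_v}(c,c').
\]
For a child $v$ of $u$ define
\[
\Psi_v(\xi)=D_v^{-1}\big(F_{\iota_v-\iota_u}(c_u+D_u\xi)-c_v\big).
\]
Then $\Psi_v(0)=0$ and $D\Psi_v(0)=I$. By Lemma \ref{lem:distortion}, $\Psi_v$ is defined for $|\xi|<\Gamma^{-2}$, and there $\|D^2\Psi_v\|\le\Gamma^4$. So for large $\ell$, the map $\Psi_v-\id$ is $\theta$-Lipschitz on the closed ball of radius $\Gamma^{-5}$. Let $\mathrm{pr}$ be the nearest-point projection onto this ball, and set
\[
\Phi_v=\id+(\Psi_v-\id)\circ\mathrm{pr}.
\]
Then $\Lip(\Phi_v-\id)\le\theta$ on $\R^m$. For a leaf $v$, write $(w,w')=c_v+D_v\xi$, and let $f_v(\xi)$ be the array of the signs of $\phi(T^iw)-\phi(T^jw')$ for all $(i,j)$ with $\iota_v+(i,j)\in v$. We use an extra symbol where an entry is undefined.

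If $v$ is on level $k$, then $\Phi_v$ involves only iterates of order at most $2\ell/N_{k-1}$. The leaf labelings involve only iterates of order at most $2\ell/N_m$. The constants $c_v$, $D_v$ and $\Gamma$ do not affect complexity. By Lemma \ref{lem:iterates} and (S1), the hypotheses of Proposition \ref{prop:tree} therefore hold for large $\ell$ with $\Delta_k=\exp(C'\ell/N_k)$, where $C'$ depends only on $T$ and $\phi$.

Let $\xi=(x-c,x'-c')$, so that $|\xi|\le2\Gamma^{-6}$. The points $\xi_v$ of Proposition \ref{prop:tree} satisfy $|\xi_v|\le2^{m+1}\Gamma^{-6}\le\Gamma^{-5}$, so $\Phi_v$ agrees with $\Psi_v$ at every step. By induction, $F_{\iota_v}(x,x')=c_v+D_v\xi_v$ for all $v$. Thus the leaf labels $f_v(\xi_v)$ make up the array in the statement. The logarithm of the number of its values is at most
\[
C\sum_{k=1}^mN_{k-1}^2\,\frac{C'\ell}{N_k}=\frac{CC'm}{N}\,\ell ,
\]
and we choose $N\ge CC'm/\gamma$.
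\end{proof}

\section{Permutation entropy of semialgebraic maps}\label{sec:proof}

Theorems \ref{thm:main} and \ref{thm:top} both rest on the following count of the patterns near a given orbit.

\begin{lemma}\label{lem:ball}
Fix integers $r,p,K\ge1$ and a number $A\ge1$. Let $\ell$ be a multiple of $p$, write $n=K\ell=kp$, and put
\[
\mathcal G=\{y\in X:S_\ell(T^{t\ell}y)\le A\ell\text{ for }0\le t<K\}.
\]
Given $x\in X$ and numbers $\sigma_j\ge S_p(T^{jp}x)$, $0\le j\le k$, let
\[
V=\{y\in X:|T^{jp}y-T^{jp}x|\le\tfrac12e^{-q_r\sigma_j}\text{ for }0\le j\le k\}.
\]
Then as $\ell\to\infty$, uniformly in $x$ and the $\sigma_j$,
\[
\log\#\pi_n(V\cap\mathcal G)\le\frac np\log C_r+\frac dr\sum_{j<k}\big(q_1\sigma_j+q_r|\sigma_{j+1}-\sigma_j|\big)+\frac{6dq_2A}{K}\,n+o(n).
\]
\end{lemma}

\begin{proof}
Put $\rho_j=\frac12e^{-q_r\sigma_j}$ and
\[
g_{j+1}(\xi)=\rho_{j+1}^{-1}\big(T^p(T^{jp}x+\rho_j\xi)-T^{(j+1)p}x\big).
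\]
By Lemma \ref{lem:distortion}, $g_{j+1}$ is defined on $B(0,2)$, and for $1\le s\le r$
\[
\|D^sg_{j+1}\|\le\rho_{j+1}^{-1}\rho_j^s\,e^{q_s\sigma_j}\le\exp\big(q_1\sigma_j+q_r|\sigma_{j+1}-\sigma_j|\big).
\]
Apply Lemma \ref{lem:yomdin} with $\eta=e^{-6q_2A\ell}$. It covers $V\cap\mathcal G$ by subsets $E$ with $\diam T^{jp}E\le\eta$ for all $j\le k$. The logarithm of their number is at most $\log C_r$ plus the first three terms of the claimed bound.

Fix a nonempty $E$ and a point $c\in E$. For $y\in E$, the array $\pi_n(y)$ consists of $K^2$ blocks of size $\ell\times\ell$. The block $(t,t')$ is the array of Proposition \ref{prop:local} for the points $T^{t\ell}y$ and $T^{t'\ell}y$, which lie within $\eta$ of $T^{t\ell}c$ and $T^{t'\ell}c$. Since $c\in\mathcal G$, that proposition gives $\log\#\pi_n(E)\le K^2o(\ell)=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:entropy} and \ref{lem:iterates}, $h_\mu(T,\phi)\le\liminf_n\Hp_n/n\le C_0$. It remains to bound the upper limit. By \eqref{eq:int} we have $\omega\in L^1(\mu)$, so $S_p/p$ converges almost everywhere and in $L^1$ to an invariant function $\omega^*$.

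Fix $r,p,A,K$. We build a partition as in \cite{Man81}. Let $J=\lceil q_rS_p\rceil$, and let $\cP$ be obtained by cutting each set $\{J=j\}$ with a grid of cubes of diameter $\frac12e^{-j}$. As $U$ is bounded and $J$ is integrable,
\[
H(\cP)\le H(J)+d\int J\,d\mu+O(1)<\infty .
\]
For every $x$, the atom $\cP^{n+1}(x)$ lies in the set $V$ of Lemma \ref{lem:ball} with $\sigma_j=S_p(T^{jp}x)$. Conditioning also on whether $x\in\mathcal G$, and using Lemma \ref{lem:iterates} outside $\mathcal G$, we get
\[
H(\pi_n\mid\cP^{n+1})\le\log2+C_0n\,\mu(X\setminus\mathcal G)+\int_{\mathcal G}\log\#\pi_n\big(\cP^{n+1}(x)\cap\mathcal G\big)\,d\mu(x).
\]
By invariance of $\mu$ and $\omega^*$,
\[
\mu(X\setminus\mathcal G)\le\mu\{\omega^*\ge A\}+K\mu\{S_\ell>A\ell,\ \omega^*<A\},
\]
and the last term tends to $0$ as $\ell\to\infty$. Now integrate the bound of Lemma \ref{lem:ball} and apply Lemma \ref{lem:entropy}. We obtain
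\begin{align*}
\limsup_{n\to\infty}\frac{\Hp_n}{n}\le h_\mu(T,\phi)&+\frac{dq_1}{r}\int\omega\,d\mu+\frac{\log C_r}{p}+\frac{dq_r}{r}\cdot\frac{\|S_p\circ T^p-S_p\|_1}{p}\\
&+C_0\,\mu\{\omega^*\ge A\}+\frac{6dq_2A}{K}.
\end{align*}
This holds first along multiples of $Kp$, and then along all $n$ because $\Hp_n$ is nondecreasing. Note that
\[
\|S_p\circ T^p-S_p\|_1\le2\|S_p-p\omega^*\|_1=o(p).
\]
Choosing $r$, $p$, $A$ and $K$ large, in this order, makes all the error terms arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Choose $R$ so that $B(0,R-1)$ contains the support of $\mu$, and let $U=\{|x|<R,\ \det DT(x)\ne0\}$. Since $\det DT$ is Lipschitz on $B(0,R)$, there is $c>0$ with $\dist(x,\partial U)\ge c|\det DT(x)|$ at all points of $U$ in the support. This gives \eqref{eq:int}.

(b) A semialgebraic map is $C^\infty$ on an open semialgebraic set whose complement in the domain has dimension less than $d$. By Sard's theorem its critical values are Lebesgue null, so by invariance its critical points are $\mu$-null. Removing them leaves an open set $U$ of full measure. The bounded set $\partial U$ has dimension less than $d$, so its $t$-neighborhood has volume $O(t)$. Thus $\log\dist(\cdot,\partial U)\in L^q(U)$ for all $q<\infty$, and H\"older's inequality gives \eqref{eq:int}.
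\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Choose $A$ with $\omega\le A$ on $Z$. Then $Z\subset\mathcal G$, and in Lemma \ref{lem:ball} we may take $\sigma_j=Ap$ for every $x\in Z$. The set $V$ then contains the Bowen ball in $Z$ around $x$ of length $n+1$ and fixed radius $\frac12e^{-q_rAp}$. Covering $Z$ by such balls gives
\[
\limsup_{n\to\infty}\frac1n\log\#\pi_n(Z)\le h_{\mathrm{top}}(T|_Z)+\frac{\log C_r}{p}+\frac{dq_1A}{r}+\frac{6dq_2A}{K}.
\]
Let $K$, $p$ and then $r$ tend to infinity.

For the lower bound fix $\varepsilon>0$. By compactness and injectivity there are an integer $i_0$ and a grid partition $\mathcal Q$ of $\R^b$ such that, for any two points of $Z$ at distance at least $\varepsilon$, the first $i_0$ observed values have different $\mathcal Q$-itineraries. So the points of an $(n,\varepsilon)$-separated set have different itineraries of length $n+i_0$. As in the proof of Lemma \ref{lem:entropy}, there are at most $n^{O(1)}\,\#\pi_{n+i_0}(Z)$ such itineraries.
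\end{proof}

\section{Generic behavior of permutation entropy for smooth maps}

The Baire category scheme in this section follows \cite{MS26}. Theorem \ref{thm:main} takes the place of the theorem of Bandt, Keller and Pompe, and high entropy is produced by a different construction.

A \emph{periodic spot} of period $P$ is an open disc $B$ on which $T^P=\id$ and for which $B,TB,\dots,T^{P-1}B$ are disjoint. Periodic spots come from the work of Gonchenko, Turaev and Shilnikov \cite{GTS07} and of Gelfreich and Turaev \cite{GT10}. Perturbing at degenerate periodic orbits is also the source of the fast growth of periodic points in \cite{Kal00,Asa17}. The next lemma is known, and we include a short proof.

\begin{lemma}\label{lem:spot}
Maps with a periodic spot are dense in $\De$, and so are maps with a hyperbolic periodic point.
\end{lemma}

\begin{proof}
Fix $r$. It suffices to find $C^\infty$ perturbations that are $C^r$-small. All of them have the form $T\circ g$, where $g$ is supported in a small disc and is obtained by cutting off a generating function. Let $R=T^p$ be the return map near an elliptic point of least period $p$.

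First make the rotation number irrational. By the Birkhoff normal form, in suitable symplectic coordinates $R$ agrees up to order $r+1$ with a map that reads
\[
R_0(\vartheta,I)=(\vartheta+\alpha(I),I)
\]
in symplectic polar coordinates, where $\vartheta\in\R/\mathbb Z$ and $\alpha$ is a polynomial. Cutting off $R^{-1}R_0$ in a small disc is a $C^r$-small perturbation, after which $R=R_0$ near the point. After one more perturbation, $\alpha'(0)\ne0$.

Choose a small $I_0>0$ with $\alpha(I_0)=a/q$ in lowest terms. Near $w_0=(0,I_0)$ we have $R^q(\vartheta,I)=(\vartheta+h'(I),I)$, where $h'=q\alpha-a$ and $h(I_0)=0$. Since $h'(I_0)=0\ne h''(I_0)$, we can write $h=\pm J^2/2$ for a local coordinate $J=J(I)$. In the symplectic coordinates $(u,J)$, with $u=\vartheta/J'(I)$, the map $R^q$ is the linear shear $(u,J)\mapsto(u\pm J,J)$.

Now perturb by a map $g$ that equals $(u,J)\mapsto(u,J\mp tu)$ near $w_0$ and tends to the identity as $t\to0$. The new return map is linear near $w_0$, with trace $2-t$. For $t<0$ the point $w_0$ is hyperbolic. For $t=2-2\cos(2\pi/k)$ with $k$ large, all other points near $w_0$ have least period $pqk$, and a small disc around one of them is a periodic spot.
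\end{proof}

\begin{lemma}\label{lem:rational}
The maps $T$ with $\Hp_n(T)/n\to h_{KS}(T)$ include a dense set of real-analytic maps in $\cD$.
\end{lemma}

\begin{proof}
Identify $\T^2$ with $\{|z|=|w|=1\}\subset\mathbb C^2$. Call $T\in\cD$ \emph{rational} if it is the restriction of a rational map holomorphic near the torus. Compositions of rational maps are rational, and so are linear automorphisms and translations. A smooth shear $(x,y)\mapsto(x+g(y),y)$ is a $C^\infty$-limit of the rational maps
\[
(z,w)\mapsto\Big(z\Big(\frac{1+iu(w)}{1-iu(w)}\Big)^{M},\,w\Big),
\]
where $M>2\|g\|_\infty$ is an integer and $u$ is a real trigonometric polynomial approximating $\tan(\pi g/M)$. The same holds for vertical shears. By Berger and Turaev \cite[Corollary 1.1]{BT22}, compositions of horizontal and vertical shears are $C^\infty$-dense among Hamiltonian diffeomorphisms of $\T^2$. Every element of $\cD$ is a composition of a linear automorphism, a translation and a Hamiltonian diffeomorphism: the symplectic mapping class group of the torus is $SL_2(\mathbb Z)$, and translations realize every flux \cite[Chapter 10]{McS17}. So rational maps are dense in $\cD$.

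A rational $T$ has nonzero complex Jacobian along the torus, because the torus is totally real. It thus defines a semialgebraic system on a thin tubular neighborhood $U\subset\R^4$, and $\lambda$ satisfies \eqref{eq:int}. The function $-\cos\pi x$ is increasing on $[0,1)$ and is semialgebraic in $z=e^{2\pi ix}$. So Theorem \ref{thm:main} applies to $\phi=(-\cos\pi x,-\cos\pi y)$, extended by zero off the torus. This observable is injective on the torus and has the same patterns as $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For $N\ge1$, let $\mathcal X_N$ and $\mathcal Y_N$ be the interiors in $\De$ of the sets
\[
\Big\{T:\exists n\ge N,\ \frac{\Hp_n(T)}{n}<h_{KS}(T)+\frac1N\Big\}\quad\text{and}\quad\big\{T:\exists n\ge N,\ \Hp_n(T)>Na_n\big\}.
\]
In view of the lower bound in Lemma \ref{lem:entropy}, it suffices to show that both are dense. We use the following observation, as in \cite[Lemma 4.1]{MS26}. If finitely many observed values along the orbit of a point are distinct and nonzero, then their order is unchanged for all nearby maps. So, by dominated convergence, the law of a pattern is continuous at any map for which it almost surely has no ties.

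\medskip\noindent\emph{Density of $\mathcal X_N$.}
By Pesin's formula \cite{Man81},
\[
h_{KS}(T)=\inf_n\frac1n\int\log\|DT^n\|\,d\lambda .
\]
This is finite and upper semicontinuous in $T$, so its continuity points are dense. Together with Lemma \ref{lem:spot}, this shows that any nonempty open subset of $\De$ contains a nonempty open set $\mathcal U$ on which $h_{KS}$ varies by less than $1/(2N)$ and in which every map has a hyperbolic periodic point. By Lemma \ref{lem:rational}, there are a real-analytic $T\in\mathcal U$ and $n\ge N$ with $\Hp_n(T)/n<h_{KS}(T)+1/(2N)$.

Ties have probability zero for $T$. Otherwise, by analyticity, some iterate $T^j$, $j\ge1$, would preserve one of the two coordinates identically. Then $1$ would be an eigenvalue of a power of the return derivative at the hyperbolic point, which is impossible. So $\Hp_n$ is continuous at $T$, and $T\in\mathcal X_N$.

\medskip\noindent\emph{Density of $\mathcal Y_N$.}
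By Lemma \ref{lem:spot}, it suffices to approximate a map $T$ with a periodic spot $B$ of period $P$. Choose a rational number $\beta>0$ and concentric open squares $Q_0\subset Q$ with sides parallel to the axes and of lengths $\beta$ and $5\beta$, such that $\overline Q\subset B\cap(0,1)^2$. For a parameter $\Lambda>0$ put $F(y)=\cos(2\pi\Lambda e^y)$. Let $\Phi_t$ and $\Psi_t$ be Hamiltonian flows supported in $B$ whose vector fields on $Q$ are $(0,1)$ and $(F(y),0)$, respectively. For an integer $k\ge2$, $t=\beta/k$ and $0<\eta<\beta$, define
\[
T'=T\circ\Psi_\eta\circ\Phi_t\circ\Psi_\eta^{-1}.
\]
On $B$ we have $(T')^P=\Psi_\eta\circ\Phi_t\circ\Psi_\eta^{-1}$. Hence for $(x,y)\in Q_0$ and $0\le j<k$,
\[
(T')^{jP}\big(\Psi_\eta(x,y)\big)=\big(x+\eta F(y+jt),\,y+jt\big).
\]
So on $W=\Psi_\eta(Q_0)$, the pattern of the first coordinate at the times $0,P,\dots,(k-1)P$ is that of $(\cos(2\pi\Lambda e^ye^{jt}))_{j<k}$. It does not depend on $\eta$, and it almost surely has no ties.

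Since $e^t$ is transcendental, the numbers $e^{jt}$, $j<k$, are linearly independent over $\mathbb Q$. By the Riemann--Lebesgue lemma, for $y$ uniform in an interval the law of $(\Lambda e^ye^{jt}\bmod1)_{j<k}$ tends to Haar measure on $\T^k$ as $\Lambda\to\infty$. The law of the pattern on $W$ therefore tends to the uniform law on the $k!$ permutations. For large $\Lambda$ its entropy exceeds $\frac12\log k!$, and this persists for all maps $T''$ near $T'$. Conditioning on whether the initial point lies in $W$, a set of measure $\beta^2$, we get
\[
\Hp_{n}(T'')\ge\frac{\beta^2}{2}\log k!\qquad\text{for }n=kP .
\]
As $k\to\infty$, the right side is asymptotic to $\frac{\beta^2}{2P}\,n\log n$, so it eventually exceeds $Na_n$. Choose $k$ large, then $\Lambda$ large, and then $\eta$ small. The resulting $T'$ belongs to $\mathcal Y_N$ and is as close to $T$ in the $C^\infty$ topology as we wish.
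\end{proof}

\section*{Declaration of AI usage}

The results and the text of this paper were produced by an AI system.

\end{document}
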